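\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp bound for transverse lines]{The sharp bound for transverse lines\\ to hypersurfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth reflexive hypersurface of degree $d$ in $\bP^n$ over $\bF_q$ has a transverse $\bF_q$-line as soon as $q\geq d-1$. For surfaces this is optimal over every finite field. Reflexivity is not needed when $q$ is prime, and $q\geq d^{3/2}$ suffices for all smooth hypersurfaces. In characteristic $2$ we construct smooth plane curves of degree less than $q$ with no transverse $\bF_q$-line.
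\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subseteq\bP^n$ be a smooth hypersurface of degree $d$. Over an infinite field, Bertini's theorem supplies a line over that field which is \emph{transverse} to $X$, that is, which meets $X$ in exactly $d$ geometric points. Over a finite field Bertini's theorem can fail \cite{Katz,Poonen}, but it holds again when $q$ is large in terms of $d$ \cite{Ballico}. The problem is to find how large $q$ must be.

For reflexive plane curves in odd characteristic, Asgarli \cite{Asgarli} showed that the answer is $q\geq d-1$. For reflexive surfaces in odd characteristic, Asgarli, Duan and Lai \cite[Theorem~0.1]{ADL1} showed that $q\geq\frac{3+\sqrt{17}}{4}\,d$ is enough. Both results extend to the wider class of \emph{Frobenius classical} hypersurfaces, those having a point $P$ whose Frobenius image lies outside $T_PX$. For $n\geq4$ the best bound known to us is the quadratic one $q>d(d-1)$ of \cite[Theorem~1.1]{ADL2}. The same paper predicts a linear bound in the Frobenius classical case. We prove that the bound for curves holds in every dimension and every characteristic, and that it is the exact answer for surfaces.

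\begin{theorem}\label{thm:main}
Let $q$ be any prime power.
\begin{enumerate}
\item Let $X\subseteq\bP^n$ be a smooth hypersurface of degree $d$ over $\bF_q$ which is reflexive or, more generally, Frobenius classical. If $q\geq d-1$, then some $\bF_q$-line is transverse to $X$.
\item There is a smooth reflexive surface of degree $q+2$ in $\bP^3$ over $\bF_q$ to which no $\bF_q$-line is transverse.
\end{enumerate}
\end{theorem}

The argument of \cite{ADL1} counts the tangent lines of the surface all at once. We cut down to a plane instead. We do not ask for a smooth plane section, because Asgarli's count is unaffected by singular points that are not defined over $\bF_q$. Section~\ref{sec:plane} isolates the conditions that the count does need. Section~\ref{sec:classical} shows that they pass to some hyperplane section, which proves part (1). It also improves the lower bound of \cite{ADL1} for the number of transverse lines to a surface.

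Section~\ref{sec:arbitrary} treats all smooth hypersurfaces. The bound $q\geq d-1$ remains valid over prime fields, and $q\geq d^{3/2}$ suffices over any finite field. The earlier bounds in this generality were quadratic, namely $q\geq d^2$ for surfaces \cite[Theorem~3.1]{ADL1} and the bound from \cite{ADL2} quoted above.

Section~\ref{sec:examples} proves part (2). It also shows that part (1) is false for arbitrary smooth hypersurfaces: when $q$ is a large power of $4$, there are smooth plane curves of degree $(2q+7)/3$ without transverse lines. Thus \cite[Question~4.2]{Asgarli}, which was posed in odd characteristic, has a negative answer in characteristic $2$. For smooth surfaces with $d\leq q+1$ we leave one case undecided: the surface is Frobenius non-classical, $q$ is not prime, and $q^{2/3}<d\leq q$.

\begin{example}\label{ex:filling}
Suppose that $X$ has degree $q+2$ and contains all of $\bP^n(\bF_q)$. On an $\bF_q$-line not contained in $X$, the equation of $X$ has $q+1$ distinct rational roots. The last root is then rational too, hence repeated, so no $\bF_q$-line is transverse. This was observed in \cite[Example~0.2]{ADL1}, where smooth surfaces of this kind were found by computer for primes $q\leq31$. Their existence for all $q$ was left open; see also \cite{BCFW}. We prove part (2) by writing one down for each $q$.
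\end{example}

\subsection*{Conventions}
The characteristic $p$ is arbitrary, and hypersurfaces $X\subseteq\bP^n$ of degree $d$ have $n\geq2$ and $d\geq2$. \emph{Rational} always means defined over $\bF_q$. Forms and their factorizations are taken over $\bF_q$ unless stated otherwise. Powers of vectors are taken coordinatewise, and $\Phi([x])=[x^q]$ is the Frobenius map.

\section{Existence of transverse lines: the plane case}\label{sec:plane}

Following \cite{SV,ADL1}, we attach to a form $F(x_0,\dots,x_n)$ the polynomial
\[
 F_{1,0}=\sum_{i=0}^n x_i^q\,\frac{\partial F}{\partial x_i}.
\]
The map $F\mapsto F_{1,0}$ is a derivation, and it sends each rational linear form $\ell$ to $\ell^q$. It therefore commutes with rational changes of coordinates and with restriction to rational linear subspaces. A smooth point $P$ of $X=\{F=0\}$ satisfies $\Phi(P)\in T_PX$ exactly when $F_{1,0}(P)=0$.

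\begin{defn}
A form $F$ is \emph{smooth at rational points} if $F$ and its partial derivatives have no common zero in $\bP^n(\bF_q)$. It is \emph{admissible} if, in addition, no irreducible form of degree at least $2$ divides both $F$ and $F_{1,0}$.
\end{defn}

\begin{theorem}\label{thm:plane}
A plane curve defined by an admissible form of degree $d\leq q+1$ has a transverse rational line.
\end{theorem}

\subsection{Linear factors}
Two rational hyperplanes in $\bP^n$ share a rational point. So a form that is smooth at rational points can be written
\begin{equation}\label{eq:factor}
 F=\ell^{e}G,\qquad e\in\{0,1\},
\end{equation}
where $\ell$ is linear and $G$ has no linear factor. By the Leibniz rule, a common factor of $G$ and $G_{1,0}$ divides $F_{1,0}$. Hence $G$ and $G_{1,0}$ are coprime when $F$ is admissible.

\subsection{Estimate for the number of tangent lines}
The next lemma is the count of \cite{Asgarli}, which rests on that of St\"ohr and Voloch \cite{SV}, arranged so that it applies to singular and reducible curves.

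\begin{lemma}\label{lem:count}
Let $G$ be a ternary form of degree $a$ coprime to $G_{1,0}$, and let $C=\{G=0\}$. Among the rational lines containing no rational singular point of $C$, at most $\frac12a(q+a-1)$ are not transverse to $C$.
\end{lemma}

\begin{proof}
By B\'ezout's theorem, the scheme $Z=\{G=G_{1,0}=0\}$ has length $a(q+a-1)$. Let $L$ be one of the lines to be counted. A linear factor of $G$ would divide $G_{1,0}$, so $G|_L\neq0$. Thus $G|_L$ has a multiple root $P$. This is also a root of $(G|_L)_{1,0}=G_{1,0}|_L$, so $P\in Z$.

If $P$ is not rational, then $P$ and $\Phi(P)$ are distinct points of $Z$, and $L$ is the only rational line through either of them. If $P$ is rational, it is a smooth point of $C$ and $L=T_PC$. In that case write $G|_L=\lambda^2h$, with $\lambda$ a rational linear form vanishing at $P$. Then $G_{1,0}|_L=2\lambda^{q+1}h+\lambda^2h_{1,0}$ is also divisible by $\lambda^2$, so $Z$ has length at least $2$ at $P$.

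So each line accounts for length at least $2$ in $Z$, and different lines use different points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Write the form as in \eqref{eq:factor}. If $e=0$, at most $\frac12d(q+d-1)\leq q^2+q$ rational lines are not transverse. Suppose $e=1$. A rational line other than $\{\ell=0\}$ meets $\{\ell=0\}$ in a rational point, and $G$ does not vanish there. Such a line is transverse to the curve whenever it is transverse to $\{G=0\}$. Since $\deg G\leq q$, at most $1+\frac12q(2q-1)$ rational lines are not transverse. In both cases the bound is less than the total number $q^2+q+1$ of rational lines.
\end{proof}

\section{The Frobenius classical case}\label{sec:classical}

\begin{theorem}\label{thm:admissible}
A hypersurface in $\bP^n$ defined by an admissible form of degree $d\leq q+1$ has a transverse rational line.
\end{theorem}

Let us first deduce Theorem~\ref{thm:main}(1). A smooth hypersurface $X=\{F=0\}$ is geometrically irreducible. It is Frobenius classical exactly when $F\nmid F_{1,0}$, and then $F$ is admissible.

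That reflexive hypersurfaces are Frobenius classical is \cite[Theorem~4.5]{ADL1}. We recall the reason, since $p=2$ is excluded there. The Gauss map $\gamma$ of a smooth $X$ is finite, because $\gamma^*\mathcal O(1)=\mathcal O_X(d-1)$ is ample. By the Monge--Segre--Wallace criterion \cite{Kleiman}, $X$ is reflexive if and only if $\gamma$ is separable onto its image. This means that $d\gamma$ is injective at some point, or equivalently at a general point. If $F_{1,0}=RF$, differentiation gives $\operatorname{Hess}F(x)\,x^q=R(x)\nabla F(x)$ on $X$. So at every non-rational point $P$, the map $d\gamma$ kills the direction of $\Phi(P)$, and $X$ is not reflexive.

\subsection{Two ingredients of the proof}
We argue by induction on $n$. The first ingredient is a supply of hyperplane sections that are smooth at rational points. Comparing rational points with rational hyperplanes through the Gauss map is a device from \cite[Proposition~3.3]{ADL1} and \cite[Section~2]{ADL3}. We add that the absence of a transverse line forces many rational points off $X$.

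\begin{lemma}\label{lem:supply}
Let $F$ have degree $d\leq q+1$ and be smooth at rational points. Suppose that $X=\{F=0\}\subseteq\bP^n$ has no transverse rational line. Then $F|_H$ is smooth at rational points for at least $(q+2-d)q^{n-1}$ rational hyperplanes $H$. If $F$ has no linear factor, there are strictly more.
\end{lemma}

\begin{proof}
The form $F|_H$ is smooth at rational points unless $H=T_PX$ for some $P\in X(\bF_q)$. There are as many rational hyperplanes as rational points. So it suffices to prove the stated bounds for the number of rational points outside $X$. They are clear if $X(\bF_q)$ is empty.

Otherwise fix $P\in X(\bF_q)$ and let $T=T_PX$. There are $q^{n-1}$ rational lines through $P$ not contained in $T$. None lies in $X$ and none is transverse, so each has at most $d-1$ points on $X$. Together they carry at least $(q+2-d)q^{n-1}$ rational points outside $X\cup T$.

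If $F$ has no linear factor, then $F|_T\neq0$. For $m\geq2$ there are more than $q+1$ rational hyperplanes in $\bP^m$, so a nonzero form of degree at most $q+1$ stays nonzero on one of them. Repeating this, we find a rational line in $T$ not contained in $X$. It has at most $d-1\leq q$ points on $X$, so it provides one more rational point outside $X$.
\end{proof}

The second ingredient is that quadrics never obstruct admissibility.

\begin{lemma}\label{lem:quadric}
Let $F$ be a form in at least three variables which is smooth at rational points. Then no irreducible quadratic form $E$ divides both $F$ and $F_{1,0}$.
\end{lemma}

\begin{proof}
Suppose that $E$ does. By Chevalley's theorem $E$ has a nontrivial rational zero, which must be a smooth point of $\{F=0\}$. Hence $E^2\nmid F$, and the Leibniz rule gives $E\mid E_{1,0}$. Using this smooth zero, choose rational coordinates with $E=x_0x_1+E'(x_2,x_3,\dots)$. Irreducibility gives $E'\neq0$, so we may assume $c=E'(1,0,\dots,0)\neq0$. At the point $(1,-ct^2,t,0,\dots,0)$ we have $E=0$ and $E_{1,0}=-c(t^q-t)^2$. For $t\notin\bF_q$ this is a contradiction.
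\end{proof}

\subsection{Estimate for the number of inadmissible sections}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
The case $n=2$ is Theorem~\ref{thm:plane}. Let $n\geq3$, and suppose that $F=\ell^eG$ as in \eqref{eq:factor} is a counterexample. By induction, $F|_H$ is not admissible for any rational hyperplane $H$. Since $G$ and $G_{1,0}$ are coprime,
\[
 W=\{G=G_{1,0}=0\}
\]
has pure codimension $2$ and degree $(d-e)(q+d-e-1)$.

Let $M$ be the number of rational hyperplanes $H$ with $F|_H$ smooth at rational points. For each of them, $F|_H$ and $F_{1,0}|_H$ share an irreducible factor $E$ of degree at least $2$, and Lemma~\ref{lem:quadric} gives $\deg E\geq3$. As $E$ is prime to $\ell^e|_H$, it divides both $G|_H$ and $G_{1,0}|_H$. So $\{E=0\}\subseteq H$ is an $\bF_q$-irreducible component of $W$. This component spans $H$, so different hyperplanes give different components. Therefore $M\leq\frac13\deg W$.

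If $e=0$, we obtain $M\leq\frac23q(q+1)\leq q^2$, while Lemma~\ref{lem:supply} gives $M>q^2$. If $e=1$, we obtain $M\leq\frac13q(2q-1)<q^2$, while Lemma~\ref{lem:supply} gives $M\geq q^2$. Both cases are impossible.
\end{proof}

\subsection{Counting the transverse lines to a surface}
Averaging over all planes gives a quantitative statement.

\begin{prop}\label{prop:number}
Let $S\subseteq\bP^3$ be a smooth Frobenius classical surface of degree $d$ over $\bF_q$, and put $D=\frac12d(q+d-1)$. Then $S$ has at least
\[
 (q^2+1)(q^2+q+1)-(q^2+q+2)D-\#S(\bF_q)
\]
transverse rational lines.
\end{prop}

For $d=xq$ with $x\leq1$, this is a proportion $1-\frac12(x+x^2)-O(1/q)$ of all rational lines. The proportion given by \cite[Theorem~2.2]{ADL1} is $1-\frac12(3x+x^2)+O(1/q)$.

\begin{proof}
Let $S=\{F=0\}$. The curve $\{F=F_{1,0}=0\}$ has degree $2D$. So at most $D$ rational planes contain one of its $\bF_q$-irreducible components of degree at least $2$.

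On any other rational plane $H$ we have $F|_H=\ell_1\cdots\ell_kG$, where the $\ell_i$ are linear and $G$ is coprime to $G_{1,0}$. Let $\sigma_H$ be the number of rational singular points of $S\cap H$. Suppose that a non-transverse rational line $L\subseteq H$ avoids these points and is none of the lines $\{\ell_i=0\}$. The root of $\ell_i|_L$ is rational, so no other factor vanishes there. Hence $G|_L$ has a multiple root. By Lemma~\ref{lem:count}, the number of non-transverse rational lines in $H$ is at most
\[
 (q+1)\sigma_H+k+\tfrac12(d-k)(q+d-k-1)\leq(q+1)\sigma_H+D.
\]
We have $\sum_H\sigma_H\leq\#S(\bF_q)$. There are $(q+1)(q^2+1)$ rational planes, each contains fewer than $(q+1)^2$ rational lines, and each line lies in $q+1$ of them. So at most $\#S(\bF_q)+(q^2+1)D+(q+1)D$ of the $(q^2+1)(q^2+q+1)$ rational lines are not transverse.
\end{proof}

\section{The case of an arbitrary smooth hypersurface}\label{sec:arbitrary}

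\begin{theorem}\label{thm:arbitrary}
A hypersurface $X\subseteq\bP^n$ of degree $d$ over $\bF_q$ has a transverse rational line in each of the following cases.
\begin{enumerate}
\item $X$ is smooth, and either $d=q+1$, or $q$ is prime and $d\leq q+1$.
\item $X$ is reduced and smooth at rational points, and $q\geq d^{3/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (1)]
By Theorem~\ref{thm:main}(1) we may assume that $X$ is Frobenius non-classical. Then $d\geq p+1$ by \cite[Theorem~1.5]{ADL3}, so only $d=q+1$ remains. In this degree, \cite[Theorem~1.6]{ADL3} shows that in suitable rational coordinates the equation of $X$, or its restriction to $\{x_0=0\}$, is $\sum a_{ij}x_i^qx_j$ with $(a_{ij})$ a nondegenerate alternating matrix. Choose $i,j$ with $a_{ij}\neq0$. On the corresponding coordinate line the equation becomes $a_{ij}(x_i^qx_j-x_ix_j^q)$, which has $q+1$ distinct roots.
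\end{proof}

The rest of the section proves part (2). Note that $q\geq d^{3/2}$ implies $q>2d-2$, because $u^3-2u^2+2>0$ for all $u\geq0$.

\subsection{Rational tangents of Frobenius non-classical curves}
Lemma~\ref{lem:count} does not apply to Frobenius non-classical components, so for these we bound the degree of the dual curve. Dual curves serve a similar purpose in \cite{GPTU}. For the inseparability phenomena used below, see \cite{HV,Arakelian}.

\begin{lemma}\label{lem:dual}
Let $Y\subseteq\bP^2$ be an integral curve over $\Fbar$ of degree $\delta\geq2$, with $\Phi(P)\in T_PY$ at every smooth point $P$. Assume $q>2\delta-2$. Then $\delta\geq4$, and the number of smooth points of $Y$ with a rational tangent line is at most
\[
 (q+1)\,\delta\,\frac{(\delta-1)(\delta-3)}{q-2\delta+2}.
\]
\end{lemma}

\begin{proof}
We work on the normalization of $Y$, whose genus $g$ satisfies $2g-2\leq\delta(\delta-3)$. A nonzero triple of functions defines a map to $\bP^2$, and by its degree we mean the degree of the pullback of $\mathcal O(1)$. Let $x$ be a triple defining the map onto $Y$. Let $\xi$ be a triple defining the Gauss map, scaled so that one entry is $1$. Then $\xi$ is nonconstant, $\deg\xi\leq\delta(\delta-1)$, and $\xi\cdot x=\xi\cdot x^q=0$.

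Write $\xi=\eta^{\epsilon}$ with $\epsilon$ the largest possible power of $p$. Then $\eta\times d\eta\neq0$ and $\deg\eta\leq\delta(\delta-1)/\epsilon$. For a general point $P$, the function $\xi(P)\cdot x=(\eta(P)-\eta)^\epsilon\cdot x$ vanishes to order at least $\epsilon$ at $P$. Hence $\epsilon\leq\delta<q$, and $p$ divides $q/\epsilon$.

Taking $\epsilon$-th roots in $\xi\cdot x^q=0$ and then differentiating gives
\[
 \eta\cdot x^{q/\epsilon}=d\eta\cdot x^{q/\epsilon}=0.
\]
So $x^{q/\epsilon}$ is proportional to $\eta\times d\eta$, whose entries define regular sections of $\eta^*\mathcal O(2)\otimes\Omega^1$. Comparing degrees,
\[
 \frac{\delta q}{\epsilon}\leq2\deg\eta+2g-2\leq\frac{2\delta(\delta-1)}{\epsilon}+\delta(\delta-3).
\]
Thus $\epsilon(\delta-3)\geq q-2\delta+2>0$. This gives $\delta\geq4$ and
\[
 \deg\eta\leq\frac{\delta(\delta-1)(\delta-3)}{q-2\delta+2}.
\]

The tangent line at $P$ is rational exactly when $\eta(P)$ is a rational point. Cover $\bP^2(\bF_q)$ by $q+1$ concurrent rational lines, none of which contains the image of $\eta$. Each has at most $\deg\eta$ preimages, which proves the lemma.
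\end{proof}

\subsection{Estimate for reduced plane curves}
We prove Theorem~\ref{thm:arbitrary}(2) for $n=2$. Let $X=\{F=0\}$. Since $F$ is reduced, an irreducible factor $Y$ over $\Fbar$ divides $F_{1,0}$ if and only if it divides $Y_{1,0}$. A linear form with this property is proportional to a rational one. Hence
\[
 F=\ell^e\,G\,Y_1\cdots Y_m,\qquad e\in\{0,1\},
\]
where $\ell$ and $G$ are rational, $\ell$ is linear, $G$ is coprime to $G_{1,0}$, and each $Y_i$ defines a curve as in Lemma~\ref{lem:dual}. If $m=0$, Theorem~\ref{thm:plane} applies. So assume $m\geq1$. Then $d\geq4$ and $q\geq2d$. Put
\[
 a=\deg G,\qquad\kappa=\frac{(d-1)(d-3)}{q-2d+2}.
\]

A non-transverse rational line is of at least one of the following kinds.
\begin{itemize}
\item It is contained in $X$. There is at most one such line.
\item It passes through a singular point of $X$. A reduced curve has at most $\frac12d(d-1)$ singular points, and here none is rational. Each such line contains at least two of them, and each of them lies on at most one rational line. This gives at most $\frac14d(d-1)$ lines.
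\item It is not transverse to $\{G=0\}$. Lemma~\ref{lem:count} gives at most $\frac12a(q+a-1)$ lines.
\item It is tangent to some $\{Y_i=0\}$ at a smooth point of $X$. By Lemma~\ref{lem:dual} there are at most $(q+1)(d-a)\kappa$ such points of tangency. At most $(q+1)(d-a)$ of them are rational, as one sees by intersecting with a pencil of rational lines. A line tangent at a non-rational point is also tangent at its conjugates. This gives at most $\frac12(q+1)(d-a)(1+\kappa)$ lines.
\end{itemize}
Since $(q+1)\kappa\geq d-1\geq a$, we have $q+a-1\leq(q+1)(1+\kappa)$. Also $d-1\leq\frac12(q+1)$. So the total is at most
\begin{equation}\label{eq:total}
 1+\tfrac12(q+1)\,d\left(\kappa+\tfrac54\right).
\end{equation}

Let $u=\sqrt d\geq2$. As $q\geq u^3$, we have $\kappa\leq(u^2-1)(u^2-3)/(u^3-2u^2+2)$. Now
\[
 \left(2u-\tfrac54\right)(u^3-2u^2+2)-(u^2-1)(u^2-3)=u^2(u-2)\left(u-\tfrac{13}4\right)+4u-\tfrac{11}2.
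\]
The right side is clearly positive for $u\geq\frac{13}4$. On $[2,\frac{13}4]$ it is at least $-\frac25u^2+4u-\frac{11}2$, a concave function which is positive at both endpoints. Hence $\kappa+\frac54<2u$. Since $du\leq q$, the quantity \eqref{eq:total} is less than $1+(q+1)q$, and some rational line is transverse.

\subsection{Estimate for the number of non-reduced sections}
Let $n\geq3$, and suppose that $F=\ell^eG$ as in \eqref{eq:factor} is a counterexample to Theorem~\ref{thm:arbitrary}(2). Since $q>2d-2$, Lemma~\ref{lem:supply} gives more than $\frac12q^3$ rational hyperplanes $H$ with $F|_H$ smooth at rational points. By induction, none of these sections is reduced.

For $v\in\bF_q^{n+1}$, let $\partial_v$ be the derivative in the direction $v$. For each irreducible factor $Y$ of $G$ over $\Fbar$, the subspace $N_Y=\{v:\partial_vY=0\}$ has codimension at least $2$ in $\bF_q^{n+1}$. Indeed, otherwise every tangent hyperplane of $\{Y=0\}$ would equal one fixed rational hyperplane, and $\{Y=0\}$ would be that hyperplane. There are at most $d\leq q$ factors $Y$, and $\bF_q^{n+1}$ is not a union of $q$ proper subspaces. So we can choose $v_1$ outside every $N_Y$, and then $v_2$ outside every $N_Y+\bF_qv_1$. Let $L$ be the line spanned by $v_1$ and $v_2$. As $G$ is reduced, $G$ and $\partial_vG$ are coprime for each rational point $[v]$ of $L$.

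Each of our hyperplanes $H$ contains such a point $[v]$. A repeated irreducible factor $E$ of $F|_H$ has no rational point, so $\deg E\geq3$ by Chevalley's theorem. Then $E^2$ divides $G|_H$, and $E$ divides $(\partial_vG)|_H$. So $H$ is spanned by an $\bF_q$-irreducible component of $\{G=\partial_vG=0\}$ of degree at least $3$. The number of such $H$ is therefore at most
\[
 \tfrac13(q+1)d(d-1)<\tfrac13q^3.
\]
This contradiction completes the proof of Theorem~\ref{thm:arbitrary}.\qed

\section{Smooth hypersurfaces without transverse lines}\label{sec:examples}

\subsection{Space-filling surfaces of degree \texorpdfstring{$q+2$}{q+2}}
Let $f(t)=t^5-t^2$ if $p\neq3$, and $f(t)=t^5-t$ if $p=3$. Since $f(0)=f(1)=0$, there is $c\in\bF_q^*$ with $1/c\notin f(\bF_q)$. Put
\[
 \ell(x)=\ell_0x_0+\ell_1x_1+\ell_3x_3=
 \begin{cases}c(x_0-x_1)&\text{if }p\neq3,\\ c(x_0-x_3)&\text{if }p=3.\end{cases}
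\]
With $w_{ij}=x_iy_j-x_jy_i$, define
\[
 B(x;y)=x_1w_{12}+x_2w_{23}+x_3w_{30}+\ell(x)w_{01},\qquad F(x)=B(x;x^q).
\]
The form $F$ has degree $q+2$, and it vanishes at every rational point because $B(x;x)=0$. By Example~\ref{ex:filling}, the next result proves Theorem~\ref{thm:main}(2).

\begin{theorem}\label{thm:sharp}
The surface $S=\{F=0\}\subseteq\bP^3$ is smooth and reflexive.
\end{theorem}

Let $\beta(x,y)$ be the gradient of $B(x;y)$ with respect to $x$. It is bilinear, $\nabla F(x)=\beta(x,x^q)$, and its entries are
\begin{equation}\label{eq:beta}
\begin{aligned}
 \beta_0&=-x_3y_3+\ell(x)y_1+\ell_0w_{01},\\
 \beta_1&=2x_1y_2-x_2y_1-\ell(x)y_0+\ell_1w_{01},\\
 \beta_2&=2x_2y_3-x_3y_2-x_1y_1,\\
 \beta_3&=2x_3y_0-x_0y_3-x_2y_2+\ell_3w_{01}.
\end{aligned}
\end{equation}
We first collect the computations that depend on our choice of $B$.

\begin{lemma}\label{lem:compute}
Put $z(t)=(t^4,t,t^2,1)$.
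\begin{enumerate}
\item A nonzero solution of $\beta(x,x)=0$ is a multiple of $z(t)$ with $cf(t)=1$. In particular $t\notin\bF_q$.
\item If $cf(t)=1$ and $s=t^q$, then $\beta(z(t),z(s))$ and $\beta(z(s),z(t))$ are linearly independent.
\item If the point $[x]$ is not rational, then $\beta(x,x^q)$ and $\beta(x^q,x)$ are not both zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equations are
\[
 \ell(x)x_1=x_3^2,\qquad\ell(x)x_0=x_1x_2,\qquad x_2x_3=x_1^2,\qquad x_0x_3=x_2^2.
\]
If $x_3=0$, they give $x_1=x_2=0$ and $cx_0^2=0$. So we may take $x_3=1$. Then $x=z(t)$ with $t=x_1$, and $1=t\,\ell(z(t))=cf(t)$.

(2) We have $s\neq t$ and $st\neq0$. At $(z(t),z(s))$,
\[
 \beta_2=(t-s)(2t+s),\qquad\beta_3=(s^2-t^2)(2s^2+t^2)+\ell_3st(t^3-s^3).
\]
The determinant of this row and the row obtained by exchanging $s$ and $t$ is
\[
 (t-s)^2(t^3-s^3)\bigl(3(t+s)-\ell_3st\bigr).
\]
For $p=3$ this equals $cst(t-s)^5\neq0$. For $p\neq3$ it equals $3(t-s)(t^2-s^2)(t^3-s^3)$. In that case $t^2(t^3-1)=s^2(s^3-1)\neq0$, so $t^2=s^2$ holds if and only if $t^3=s^3$. Together these would give $t=s$, so neither holds.

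(3) Suppose that both vanish, and put $y=x^q$. The four entries of $\beta(x,y)-\beta(y,x)$ are
\[
 3\ell_0w_{01}+\ell_3w_{31},\qquad3w_{12}+3\ell_1w_{01}-\ell_3w_{30},\qquad3w_{23},\qquad3w_{30}+2\ell_3w_{01}.
\]

Let $p\neq3$. Then $w_{01}=w_{12}=w_{23}=w_{30}=0$, and the Pl\"ucker relation gives $w_{02}w_{13}=0$. So the line through $[x]$ and $[y]$ is $\{x_1=x_3=0\}$ or $\{x_0=x_2=0\}$. In the first case $0=\beta_3=-x_2^{q+1}$, and in the second $0=\beta_2=-x_1^{q+1}$. Either way $[x]$ is a coordinate point, which is rational.

Let $p=3$. Then $w_{31}=w_{30}=w_{01}=0$. The vector $(x_0,x_1,x_3)$ is nonzero, since $[x]$ is not rational, and it is proportional to its $q$-th power. After scaling, its entries lie in $\bF_q$. With $\sigma=-(x_2+y_2)$, the equations $\beta_0=\beta_1=\beta_2=0$ become
\[
 \ell(x)x_1=x_3^2,\qquad\ell(x)x_0=x_1\sigma,\qquad\sigma x_3=x_1^2.
\]
If $x_3=0$, then $x_1=x_0=0$, which is excluded. So we may take $x_3=1$ and $x_1=t\in\bF_q$. Then $\ell(x)=1/t$, $\sigma=t^2$ and $x_0=t^4$. This gives $cf(t)=1$, contrary to the choice of $c$.
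\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Regard $\beta(x,y)$ as a linear form and write $b(x,z;y)$ for its value at $z$. The trilinear form $b$ is symmetric in its first two arguments. Differentiating $B(x;x)=0$ once and twice gives
\begin{equation}\label{eq:polar}
 b(x,z;x)=-B(x;z),\qquad b(x,y;z)+b(y,z;x)+b(z,x;y)=0.
\end{equation}

Suppose that $[v]$ is a singular point of $S$. By Lemma~\ref{lem:compute}(1) it is not rational. Its conjugates $v_k=v^{q^k}$ satisfy
\begin{equation}\label{eq:orbit}
 \beta(v_k,v_{k+1})=0,\qquad B(v_k;v_{k+1})=0\qquad(k\in\bZ).
\end{equation}
They span a rational subspace $\Lambda\subseteq\Fbar^{\,4}$ of dimension $m\geq2$. Any $m$ consecutive $v_k$ form a basis, since a shorter dependence would produce a smaller Frobenius-stable subspace containing all of them.

The linear form $\lambda=\beta(v_1,v_0)$ is nonzero by Lemma~\ref{lem:compute}(3). We claim that it vanishes on $\Lambda$. By \eqref{eq:polar} and \eqref{eq:orbit},
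\[
 \lambda(v_{-1})=b(v_{-1},v_1;v_0)=0,\qquad\lambda(v_0)=-B(v_0;v_1)=0.
\]
The same relations give $\lambda(z)=-b(v_0,v_1;z)$. This is zero for $z=v_1$ because $\beta(v_0,v_1)=0$, and for $z=v_2$ because $\beta(v_1,v_2)=0$. The claim follows, and so $m\neq4$.

Suppose $m=3$. Applying Frobenius to the claim shows that $\beta(v_2,v_1)$ vanishes on $\Lambda$. So $v_0$ and $v_2$ lie in the radical of the symmetric form $b(\cdot,\cdot\,;v_1)$ on $\Lambda$. Also $b(v_1,v_1;v_1)=0$ by \eqref{eq:polar}. Hence this form is zero, and by conjugation $b$ vanishes on $\Lambda^3$. Fix a rational vector $u\notin\Lambda$. The quadratic form $x\mapsto b(x,u;x)$ on $\Lambda$ has a nontrivial rational zero $x$. Then $\beta(x,x)=0$, contradicting Lemma~\ref{lem:compute}(1).

Suppose $m=2$. We have $[v_2]\neq[v_0]$, because $\beta(v_1,v_2)=0$ and $\beta(v_1,v_0)\neq0$. So the three points $([v_k],[v_{k+1}])$ of $\bP^1\times\bP^1$, $k=0,1,2$, have distinct first coordinates and distinct second coordinates. They are not collinear on the Segre quadric, so the three tensors $v_k\otimes v_{k+1}$ are independent. They are killed by $\beta$, which therefore has rank at most $1$ on $\Lambda\otimes\Lambda$. Then $\beta(x,x)=0$ is a single quadratic equation on $\Lambda$, and it has a solution $z(t)\in\Lambda$ as in Lemma~\ref{lem:compute}(1). Since $z(t^q)$ also lies in $\Lambda$, Lemma~\ref{lem:compute}(2) shows that the rank is at least $2$. This contradiction proves that $S$ is smooth.

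Finally, let $y=(1,0,1,0)$, a rational point and hence a point of $S$. The Hessian of $F$ at $y$ is the Hessian of the quadratic form
\[
 B(x;y)=x_1\bigl(x_1-\ell(x)\bigr)+x_3(x_3-x_2).
\]
The four linear factors here are independent, so the Hessian is invertible. By Euler's formula it sends $y$ to $(q+1)\nabla F(y)=\nabla F(y)$. It thus induces an isomorphism between the quotients by $y$ and by $\nabla F(y)$, and the differential of the Gauss map at $[y]$ is a restriction of this isomorphism. So that differential is injective, and $S$ is reflexive.
\end{proof}

\begin{remark}
For odd $q$, the bound $q\geq d-1$ is optimal in $\bP^n$ for every $n\neq4$. Write $n+1$ as a sum of $3$'s and $4$'s. In disjoint sets of variables, add up copies of the form $F$ above and of a smooth plane-filling curve of degree $q+2$, which exists by \cite{HK}. As $p\nmid q+2$, the gradient of each summand vanishes only at the origin, so the sum defines a smooth hypersurface as in Example~\ref{ex:filling}. The degree of its Gauss map divides $(q+2)(q+1)^{n-1}$, which is prime to $p$, so it is reflexive.
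\end{remark}

\subsection{Frobenius non-classical curves in characteristic \texorpdfstring{$2$}{2}}

\begin{theorem}\label{thm:char2}
Let $q=2^m$ with $m$ even. If $m\geq10$, there is a smooth plane curve of degree $q-\sqrt q+1$ over $\bF_q$ with no transverse rational line. If $m\geq72$, there is also one of degree $(2q+7)/3$.
\end{theorem}

By Theorem~\ref{thm:main}, these curves are Frobenius non-classical. We find them as factors of $\phi+U^2$, where
\[
 \phi=x_0^qx_1x_2+x_0x_1^qx_2+x_0x_1x_2^q,\qquad\nabla\phi=x\times x^q.
\]
The forms $\phi+U^2$ appear in \cite[Theorem~1.6]{ADL3}. Factorizations of this type are familiar from curves that split in inseparable double planes \cite{Shimada}. Smoothness will come down to a nowhere-zero problem of the kind studied in \cite{AT}, which we solve first.

\begin{lemma}\label{lem:avoid}
Let $q=2^m$ and $0\leq a\leq q$, with $m\binom{a+2}2\geq q^2+q+1$. For each $P\in\bP^2(\bF_q)$ fix a representative in $\bF_q^3$ and a value $c_P\in\bF_q$. Then some form $A$ of degree $a$ satisfies $A(P)\neq c_P$ for all $P$.
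\end{lemma}

\begin{proof}
No nonzero form of degree $a\leq q$ vanishes on $\bP^2(\bF_q)$. So there is a set $\mathcal B$ of $\binom{a+2}2$ rational points whose evaluation functionals are independent. The translates of $\mathcal B$ under $\mathrm{PGL}_3(\bF_q)$ have the same property. By transitivity and averaging, every set $\Sigma$ of rational points meets some translate in at least $\#\Sigma/m$ points.

Let $\Tr$ be the trace from $\bF_q$ to $\bF_2$. Let $W_P$ be the space of $\bF_2$-linear functionals $A\mapsto\Tr(\mu A(P))$ with $\mu\in\bF_q$. By the previous paragraph, $\dim_{\bF_2}\sum_{P\in\Sigma}W_P\geq\#\Sigma$ for every $\Sigma$. Rado's theorem \cite{Rado} says that under this condition one can pick an element from each $W_P$ so that the chosen elements are linearly independent. Let them be given by $\mu_P\in\bF_q$. The system $\Tr(\mu_PA(P))=1+\Tr(\mu_Pc_P)$ then has a solution $A$.
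\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char2}]
Take $s=\sqrt q$ in the first case and $s=4$ in the second. Put
\[
 k=\frac{q-1}{s-1},\qquad d=q+2-k,\qquad a=\frac q2+1-k,\qquad K=x_0^k+x_1^k+x_2^k.
\]
Then $d$ is the required degree, $d>k$, and $k$ is odd. In the first case $a\geq15q/32$, and in the second $a=(q+8)/6$. In both cases $\frac m2a^2\geq q^2+q+1$, so Lemma~\ref{lem:avoid} applies.

The curve $\Gamma=\{K=0\}$ is smooth, and $K_{1,0}=K^s$. So along $\Gamma$ the vector $\nabla K$ is orthogonal to both $x$ and $x^q$, and $\nabla\phi$ is a multiple of $\nabla K$. Thus $\phi/x_0^{q+2}$ has zero differential on $\Gamma$, and it is a square in the function field $\bF_q(\Gamma)$. Hence $\phi|_\Gamma$ is the square of a section of $\mathcal O_\Gamma(q/2+1)$, which has no poles because its square has none. This section is the restriction of a form $U$. We obtain $\phi+U^2=KF_0$ with $F_0$ a form of degree $d$.

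Squaring is bijective on $\bF_q$. By Lemma~\ref{lem:avoid}, we can therefore choose $A$ of degree $a$ such that
\[
 F=F_0+KA^2
\]
vanishes at no rational point outside $\Gamma$. Since $KF=\phi+(U+KA)^2$,
\begin{equation}\label{eq:KF}
 \nabla(KF)=x\times x^q.
\end{equation}

Suppose that $P$ is a singular point of $\{F=0\}$. By \eqref{eq:KF} it is rational, so it lies on $\Gamma$. Then $KF$ has multiplicity at least $3$ at $P$, and the entries of $x\times x^q$ vanish there to order at least $2$. But in a standard affine chart containing $P$, these entries include $x_i^q-x_i$, which vanishes to order $1$. Hence $\{F=0\}$ is smooth.

Let $L$ be a rational line. For $[x]\in L$ we have $[x^q]\in L$, so $x\times x^q$ is orthogonal to every vector representing a point of $L$. By \eqref{eq:KF}, both partial derivatives of the binary form $(KF)|_L$ vanish, so this form is a square. If $F|_L$ had $d$ distinct roots, each would be a root of the nonzero form $K|_L$. This is impossible because $k<d$.
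\end{proof}

\end{document}
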